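# Optimal Seeding in Networks with Linear Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller gives a product to $k$ consumers in a social network, and adoption then spreads by the *linear threshold* rule. Kempe, Kleinberg and Tardos showed in 2003 that greedy seeding secures a fraction $1-1/e$ of the optimal expected adoption, up to an arbitrarily small error. Whether an efficient algorithm can do better in this model has remained open. We show that the greedy guarantee is optimal. For every $\varepsilon>0$, we reduce Unique Games to distinguishing networks in which $k$ seeds reach a fraction $1-\varepsilon$ of the consumers from networks in which no $k$ seeds reach more than $1-1/e+\varepsilon$. By the recent Unique Games Theorem, this problem is NP-hard. The result holds for simple undirected graphs in which each consumer weighs her neighbors equally, and for acyclic networks of bounded depth. The proof rests on comparing the Bonacich centralities of an asymmetric network with those of its symmetrization.

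## 1. Introduction

When consumers imitate their peers, a few free samples can produce many sales. Kempe et al. (2003) formalized the choice of recipients as *influence maximization* and studied it in two models of diffusion, the independent cascade model and the linear threshold model. In both, the greedy algorithm achieves the ratio $1-1/e-\varepsilon$.

For independent cascades this ratio is optimal, because the model contains maximum coverage (Feige 1998). That argument does not apply to linear thresholds. There, an agent adopts when a random walk started from her meets a seed. Once the walk reaches a potential seed, its next move does not depend on where it started, so it cannot run through a prescribed list of sets. Can a seller exploit this lack of memory and beat the greedy algorithm?

We show that she cannot, unless Unique Games can be solved efficiently. The Unique Games Theorem (OpenAI 2026) turns this statement into NP-hardness. The conclusion holds for undirected, unweighted networks. It also covers larger budgets: when $k$ seeds suffice to reach almost everyone, an efficient seller with $bk$ seeds cannot guarantee a fraction better than $1-e^{-b}$.

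Our main tool comes from the pricing model of Candogan et al. (2011). They express equilibrium consumption through a resolvent of the influence matrix, that is, through Bonacich centrality. They then show that the gain from targeting is governed by the asymmetry of the network. Their Theorem 8 compares the quadratic forms of $M^{-1}$ and $\big((M+M^T)/2\big)^{-1}$ through the eigenvalues of $MM^{-T}$. We apply this comparison to a network built from a Unique Games instance. A good labeling gives a seed set that almost every walk meets exactly once. Without such a labeling, seeding reduces to a Gaussian problem with bounded asymmetry. The comparison then shows that walks avoid the seeds at least as often as if they met them at the times of a Poisson process.

To our knowledge, the best earlier lower bound is due to Schoenebeck and Tao (2020). They proved hardness within a factor $1-\tau$ for some small constant $\tau>0$ and left open the gap to $1-1/e$. Schoenebeck et al. (2020) showed that the greedy algorithm itself does asymptotically no better than $1-1/e$ on undirected graphs. In contrast, for independent cascades on undirected graphs it does better by a constant (Khanna and Lucier 2014).

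We borrow several techniques. The reduction follows the long code framework of Khot et al. (2007). Tests that rotate every coordinate around a cycle appear in work on vertex deletion and interdiction (Svensson 2013, Guruswami and Lee 2016, Lee 2017). We use the invariance principle (Mossel et al. 2010, Mossel 2010, Isaksson and Mossel 2012), together with the device of averaging out influential coordinates (Dinur et al. 2009, Mossel 2010). The principle that a process with bounded asymmetry hits sets much as a symmetric one does goes back to potential theory (Silverstein 1977).

Section 2 describes the model, and Section 3 relates it to intercepting a Markov chain. Section 4 states the main result and gives the construction. Section 5 contains the Gaussian estimate, and Section 6 concludes. All proofs are in the Appendix.

## 2. Model

There are $n$ agents. The weight $g_{ij}\ge0$ is the influence of agent $j$ on agent $i$, and $\sum_jg_{ij}\le1$. Each agent draws an independent threshold, uniform on $[0,1]$. The agents in a seed set $S$ adopt first. Any other agent adopts once the total weight of her adopting neighbors reaches her threshold. We write $\sigma(S)$ for the expected final number of adopters. The seller maximizes $\sigma(S)$ subject to $|S|\le k$.

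A simple undirected graph defines the *uniform* weights $g_{ij}=1/\deg(i)$ for adjacent $i$ and $j$.

We use the live-edge representation of Kempe et al. (2003). Start a walk at agent $i$. From $j$ it moves to $l$ with probability $g_{jl}$ and stops with the remaining probability. It also stops when it first revisits an agent. The probability that $i$ adopts equals the probability that this walk meets $S$.

**Definition 1 (Unique Games).** An instance is a bipartite graph with edge set $E$ and no isolated vertices, an alphabet $[R]$, and a bijection $\pi_e$ of $[R]$ for each edge. A labeling of the vertices satisfies $e$ if $\pi_e$ maps the label of its left end to the label of its right end. The *value* of the instance is the largest fraction of edges that one labeling satisfies.

Khot (2002) conjectured that for every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$. This is the Unique Games Theorem of the preprint OpenAI (2026). We use it only in Corollary 1.

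## 3. Intercepting a Markov Chain

It is convenient to work with directed chains, unequal costs and fractional seeds.

**Definition 2 (Interception).** An instance of depth $N$ is a finite Markov chain $X_0,X_1,\dots$ with a given initial law, which may stop at any step. Each state $x$ has a cost $c(x)>0$ and a rank $\mathrm{rk}(x)\in\{1,\dots,N\}$. Every transition strictly increases the rank. For a function $f$ from the states to $[0,1]$, let
$$\mathrm{cost}(f)=\sum_xc(x)f(x),\qquad \mathrm{val}(f)=1-\mathbb E\prod_j\big(1-f(X_j)\big).$$

Undirected networks can simulate every such instance of bounded depth.

**Theorem 1.** *Fix $N$ and $\varepsilon>0$. Consider an instance of depth $N$ with rational data whose costs are multiples of $1/\kappa$, for an integer $\kappa$. In time polynomial in its size, $\kappa$ and its total cost, one can construct an integer $k$ and a simple undirected graph on $n$ agents such that, with uniform weights:*

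1. *For every $\{0,1\}$-valued $f$ of cost at most $1$, some $S$ with $|S|\le k$ has $\sigma(S)/n\ge\mathrm{val}(f)-\varepsilon$.*
2. *For every $S$, some $f$ of cost at most $|S|/k$ has $\sigma(S)/n\le\mathrm{val}(f)+\varepsilon(1+|S|/k)$.*

*One can likewise construct an acyclic network of depth at most $N+2$ with these properties.*

In the undirected graph, degrees grow quickly with the rank, so the walk almost always moves forward.

## 4. Optimal Seeding

### 4.1. The Limit of Efficient Seeding

**Theorem 2.** *For every $\varepsilon>0$ there is an $\eta>0$ with the following property. For each fixed alphabet, a deterministic polynomial time reduction maps a Unique Games instance to an integer $k$ and a simple undirected graph on $n$ agents with uniform weights, such that:*

1. *If the value is at least $1-\eta$, then $\sigma(S)\ge(1-\varepsilon)n$ for some $S$ with $|S|\le k$.*
2. *If the value is at most $\eta$, then $\sigma(S)\le\big(1-e^{-|S|/k}+\varepsilon\big)n$ for every $S$.*

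*The same holds for acyclic networks whose depth depends only on $\varepsilon$.*

The Unique Games Theorem now gives the following.

**Corollary 1.** *For every $\varepsilon>0$, it is NP-hard to approximate influence maximization in the linear threshold model within $1-1/e+\varepsilon$. It is also NP-hard to approximate, within any constant factor, the least number of seeds that achieves a given expected adoption. Both statements hold for each of the two classes of networks in Theorem 2.*

### 4.2. The Construction

We turn a Unique Games instance into an interception instance. The parameters are integers $q\ge2$ and $N$, and a small $\delta>0$ with $1/\delta$ an integer. There are three ingredients.

**Symbols.** A symbol is a position and a flag, that is, an element of $\Omega=\mathbb Z_q\times\{0,1\}$. To *update* a symbol, add the flag to the position. Then, with probability $\delta^2$, reset the position to a uniform value. Finally, draw a new flag, equal to $1$ with probability $\delta$. The stationary law $\mu$ has a uniform position and an independent flag. The symbol $\star=(0,1)$ has mass $\delta/q$.

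**Rank increments.** Let $\Delta\ge1$ be the random integer with generating function $\mathbb E\,u^\Delta=1-\sqrt{1-u}$ (the Sibuya law).

**Moves in the game.** A *double step* from a left vertex follows a random incident edge, and then a random edge incident to the right vertex reached. The two bijections transport labels along it.

The states are tuples $(v,r,t,z)$, consisting of a left vertex $v$, a rank $r\in[N]$, a *phase* $t\in[q]$ and a vector $z\in\Omega^R$. Initially $t=1$, and independently $v$ has law $\deg(v)/|E|$, $r$ is uniform and $z\sim\mu^R$. A transition proceeds as follows.

1. Draw $\Delta$ and add it to $r$. Stop if the rank exceeds $N$.
2. Make $\Delta$ double steps from $v$, and permute the coordinates of $z$ by the resulting transport of labels.
3. Update the coordinates of $z$ independently.
4. With probability $\delta$, increase $t$ by one. Stop if the phase exceeds $q$.

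The costs are
$$c(v,r,t,z)=\frac1{\delta N}\cdot\frac{\deg(v)}{|E|}\cdot\mu^R(z).$$

**Theorem 3.** *For every $\varepsilon>0$ there are $q,\delta,N$ and $\eta>0$, independent of $R$, such that:*

1. *If the game has value at least $1-\eta$, some $\{0,1\}$-valued $f$ has cost $1$ and $\mathrm{val}(f)\ge1-\varepsilon$.*
2. *If the game has value at most $\eta$, every $f$ satisfies $\mathrm{val}(f)\le1-e^{-\mathrm{cost}(f)}+\varepsilon(1+\mathrm{cost}(f))$.*

During the life of the chain, each coordinate travels about once around $\mathbb Z_q$. A seller who can follow one coordinate through the game therefore sees $\star$ about once. The heavy tail of $\Delta$ prevents her from using the rank as a clock. Making one double step per unit of rank lets us fix the whole trajectory in the game and treat it as a function of the rank.

## 5. How much can a seller gain from asymmetry?

When no coordinate can be followed, the symbols may be replaced by Gaussian vectors. This leads to a stationary chain $Y_j=(r_j,\xi_j)$ on $\mathbb Z_N\times\mathbb R^d$, given by
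$$r_{j+1}=r_j+\Delta_j,\qquad \xi_{j+1}=A\xi_j+(I-AA^T)^{1/2}\zeta_j .$$
Here $r_0$ is uniform, the $\Delta_j$ are copies of $\Delta$, and $\xi_0$ and the $\zeta_j$ are standard Gaussian vectors. All of these are independent.

**Assumption 1.** We have $N\ge1/\delta$. The matrix $A$ is normal, and its eigenvalues satisfy $|1-\lambda|\le3\delta$ and $|\lambda|\le1-c_0\delta$, for a constant $c_0>0$.

In this section and its proofs, $c$ and $C$ denote positive constants that depend only on $c_0$.

Let $P$ be the transition operator of $Y$. On the Wiener chaos of degree $m$, the Gaussian part acts as the $m$th symmetric tensor power of a normal matrix. Hence the complex space $L^2$ has an orthonormal basis of eigenfunctions $\psi=e^{i\theta r}h(\xi)$, with $|\theta|\le\pi$ and $h$ in the chaos of some degree $m$. Define the *frequency* of $\psi$ as $\omega_\psi=\sqrt{|\theta|}+m\delta$, and write $\hat g_\psi=\langle g,\psi\rangle$.

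The function $(I-\beta P)^{-1}g$ is the Bonacich centrality of the network $P$ with weights $g$. The next lemma is the comparison of Candogan et al. (2011) for this network.

**Lemma 1.** *Let Assumption 1 hold, $H\ge2$ and $\beta=1-1/H$. For every real $g\in L^2$,*
$$\sum_\psi\frac{|\hat g_\psi|^2}{1/H+\omega_\psi}\le3\Big\langle g,\Big(I-\beta\frac{P+P^*}2\Big)^{-1}g\Big\rangle\le C\,\langle g,(I-\beta P)^{-1}g\rangle .$$

A *strategy* is a measurable function $F:\mathbb Z_N\times\mathbb R^d\times\mathbb R^d\to[0,1]$. Given the chain, each time $j$ is independently a *hit* with probability $F(r_j,\xi_j,\xi_{j+1})$. Let $\bar F$ be the probability of a hit at a fixed time, and put
$$\Phi_w=\mathbb P\big(\text{some }j\in\{0,\dots,w-1\}\text{ is a hit}\mid Y_0,Y_w\big).$$

**Theorem 4.** *Fix $c_0,\varepsilon>0$ and let $\delta$ be sufficiently small in terms of them. Under Assumption 1, for every dimension $d$ and every strategy $F$, there is a positive integer $w\le\delta^{-1/2}$ such that*
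$$\mathbb E\,\Phi_w^2\le\varepsilon w(\bar F+\delta).$$

Blocks of $w$ steps are independent given their endpoints. The theorem says that, at a suitable scale, each block is also unlikely to contain a hit. The number of blocks that are hit is then close to a mixture of Poisson variables, which explains the factor $1-1/e$.

## 6. Conclusions

The greedy guarantee is the best that an efficient seller can obtain under linear thresholds, unless P = NP. The reduction from Unique Games is unconditional, and only the last step to NP-hardness uses OpenAI (2026).

The result also applies to linear network games. On an acyclic network, the equations $x_i=a_i+\sum_jg_{ij}x_j$ with $a_i=1-\sum_jg_{ij}$ have the solution $x=\mathbf 1$. Removing a set $S$ of agents lowers total activity by exactly $\sigma(S)$. Thus the key group problem of Ballester et al. (2010), in its version with directed influence and heterogeneous $a_i$, is also hard to approximate beyond $1-1/e$.

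Our networks have large degrees, and their depth grows rapidly as $\varepsilon$ decreases. We do not determine the best ratio for a given small degree or depth.

## Appendix

### Proof of Theorem 1

It suffices to prove the claims for small $\varepsilon$, with errors $O(\varepsilon)$.

*The graph.* Add a state $\mathsf{in}$ of rank $0$, from which the chain moves according to its initial law. Add a state $\mathsf{out}$ of rank $N+1$, to which it moves instead of stopping. Give both the cost $\lceil1/\varepsilon\rceil$, and let $Q(x,y)$ denote the transition probabilities. Put
$$m_x=\kappa c(x),\quad m=\sum_xm_x,\quad B=\Big\lceil\frac{m(N+1)}\varepsilon\Big\rceil,\quad d_{xy}=\Big\lfloor\frac{B^{\mathrm{rk}(x)+1}Q(x,y)}{m_y}\Big\rfloor .$$
Choose a prime $p$ between $B^{100(N+2)}$ and twice that number. Then $mB^{N+1}\le p^{0.01}$.

Replace each state $x$ by a cloud $K_x=[m_x]\times\mathbb F_p^2$. Set $k=\kappa p^2$, so that $|K_x|=c(x)k$. For $\mathrm{rk}(x)<\mathrm{rk}(y)$, join $(i,u)\in K_x$ to $(i',u')\in K_y$ whenever
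$$u'-u=(t,t^2+s)\quad\text{for some }t\in\mathbb F_p\text{ and }0\le s<d_{xy}.$$
These $pd_{xy}$ differences are distinct. Attach $p$ leaves to every vertex of $K_{\mathsf{in}}$. Finally, replace each vertex of $K_{\mathsf{out}}$ by a clique on $\lceil p^{0.9}\rceil$ vertices, and distribute its at most $p^{1.01}$ edges evenly over the clique.

The graph is simple and has polynomial size. It has at least $p^3$ leaves and at most $2p^{2.91}$ other vertices. Up to $O(\varepsilon)$, the ratio $\sigma(S)/n$ is therefore the probability that the walk from a uniform leaf meets $S$. The first step of this walk leads to a uniform vertex of $K_{\mathsf{in}}$.

*The walk moves forward.* Let $x$ have rank $r\le N$. A vertex of $K_x$ has $pm_yd_{xy}$ neighbors in each higher cloud $K_y$. Their total is between $p(B^{r+1}-m)$ and $pB^{r+1}$, and there are at most $pmB^r$ other neighbors.

An *ideal* step draws $y$ from $Q(x,\cdot)$ and moves to a uniform neighbor in $K_y$, or to a uniform vertex of $K_y$ if $d_{xy}=0$. By the counts above, a true step is within total variation distance $2m/B$ of an ideal step. The two walks can thus be coupled until they reach a clique, except with probability $2\varepsilon$.

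*The walk ends in its clique.* Each step inside a clique leaves it with probability $O(p^{-0.79})$. The walk therefore leaves during its first $p^{0.6}$ steps with probability $O(p^{-0.19})$. By the birthday bound, it makes that many steps inside without a repetition with probability $\exp(-\Omega(p^{0.3}))$. Both probabilities are $O(\varepsilon)$.

*Visits are almost independent.* Given $S$, let $f(x)$ be the fraction of $K_x$ that lies in $S$. Here a vertex of $K_{\mathsf{out}}$ counts as lying in $S$ if its clique meets $S$. Then $\sum_xc(x)f(x)\le|S|/k$.

By the Gauss sum estimate, every nontrivial character of $\mathbb F_p^2$ has average of modulus at most $p^{-1/2}$ on a translate of the parabola $\{(t,t^2)\}$. Hence the ideal step from $K_x$ to $K_y$ differs from uniform sampling by at most $p^{-1/2}$ in operator norm, between the $L^2$ spaces of the uniform laws.

Fix the sequence of states, and replace the steps by uniform sampling one at a time. All operators involved are contractions. The ideal walk therefore avoids $S$ with probability within $(N+1)p^{-1/2}=O(\varepsilon)$ of $\prod_j(1-f(X_j))$.

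For claim 1, take $S$ to be the union of the clouds on which the given function equals $1$. For claim 2, restrict $f$ to the original states. This loses at most $f(\mathsf{in})+f(\mathsf{out})\le\varepsilon|S|/k$. The starting leaf is itself a seed with probability at most $\varepsilon|S|/k$.

For the acyclic network, omit the cliques, give the leaves rank $-1$, and let each agent be influenced equally by her neighbors of higher rank. The same estimates apply. ∎

### Proof of Theorem 2

Apply Theorem 3 and then Theorem 1, both with an error $\varepsilon'$. For fixed parameters and $R$, the instance of Section 4.2 is computable in polynomial time. Its total cost is $q/\delta$, and we can take $\kappa=O(|E|)$.

In the first case, some $S$ with $|S|\le k$ has $\sigma(S)/n\ge1-2\varepsilon'$. In the second case, with $b=|S|/k$,
$$\sigma(S)/n\le1-e^{-b}+2\varepsilon'(1+b).$$
We may assume $\varepsilon<1$. The claim is trivial when $b\ge\ln(1/\varepsilon)$, so it suffices to choose $2\varepsilon'(1+\ln(1/\varepsilon))\le\varepsilon$. ∎

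### Proof of Theorem 3

Let $Z_0,Z_1,\dots\in\Omega^R$ consist of $R$ independent stationary copies of the symbol chain. The positions in one copy form a Markov chain with a circulant transition matrix. On functions of mean zero, its eigenvalues are
$$(1-\delta^2)\big(1-\delta+\delta e^{2\pi il/q}\big),\qquad l=1,\dots,q-1.$$
Let $A$ be the direct sum of $R$ copies of this operator, written in a real orthonormal basis, so that $d=(q-1)R$. For $\delta\le1/2$ it satisfies Assumption 1, with $c_0$ depending only on $q$. Let $(\xi_j)$ be the corresponding Gaussian chain.

**Lemma 2.** *Fix $q,\delta,\ell^*$ and $\varepsilon'>0$. There is a constant $K$, independent of $R$, with the following property. To every $h:\Omega^R\to[0,1]$ one can assign a list $\mathcal L(h)\subseteq[R]$ of size at most $K$ and a function $h^*:\mathbb R^d\times\mathbb R^d\to[0,1]$. The lists commute with permutations of the coordinates. If $\ell\le\ell^*$ and $h_0,\dots,h_{\ell-1}$ have pairwise disjoint lists, then*
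$$\Big|\mathbb E\prod_{j<\ell}\big(1-h_j(Z_j)\big)-\mathbb E\prod_{j<\ell}\big(1-h_j^*(\xi_j,\xi_{j+1})\big)\Big|\le\varepsilon'.$$

*Proof.* Let $T_{1-\gamma}$ be the operator that resamples each coordinate from $\mu$ with probability $\gamma$. Let $\mathrm{Inf}_i(h)$ be the expected variance of $h$ in coordinate $i$.

Fix an orthonormal basis of the mean zero functions on $(\Omega,\mu)$ whose first $q-1$ elements depend only on the position. Each $h$ is a multilinear polynomial in these basis functions, evaluated at the $R$ coordinates. Let $(\Gamma_j)$ be centered jointly Gaussian vectors with the same covariances as the basis functions evaluated along $(Z_j)$. Write $h(\Gamma_j)$ for the value of the polynomial at $\Gamma_j$.

Because of the resets, the law of one coordinate of $(Z_0,\dots,Z_{\ell-1})$ has full support on $\Omega^\ell$. Two known results therefore apply, with constants independent of $R$.

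* *Smoothing* (Mossel 2010, Lemma 6.2). For all $[0,1]$-valued $h_j$, replacing each $h_j$ by $T_{1-\gamma}h_j$ changes $\mathbb E\prod_j(1-h_j(Z_j))$ by an amount that tends to zero uniformly as $\gamma\to0$.
* *Invariance* (Mossel 2010, Section 4; Isaksson and Mossel 2012, Section 3). Fix $\gamma>0$ and a Lipschitz function $\Psi$ on $\mathbb R^\ell$. Suppose each $h_j$ is the image under $T_{1-\gamma}$ of a $[0,1]$-valued function and has all influences at most $\tau$. Then $\mathbb E\Psi\big((h_j(Z_j))_j\big)-\mathbb E\Psi\big((h_j(\Gamma_j))_j\big)$ tends to zero uniformly as $\tau\to0$.

Take $\Psi(u)=\prod_j(1-[u_j])$, where $[\cdot]$ truncates to $[0,1]$. Choose $\gamma$ and then $\tau$ so that both errors are at most $\varepsilon'/3$ for all $\ell\le\ell^*$.

Put $h'=T_{1-\gamma}h$. Its influences sum to at most $1/\gamma$. Let $I(h)$ and $\mathcal L(h)$ be the sets of coordinates whose influence on $h'$ is at least $\tau$ and at least $\tau'$, respectively, where $\tau'\le\tau$ is chosen below. Let $h''$ be the average of $h'$ over the coordinates in $I(h)$. Averaging commutes with $T_{1-\gamma}$ and does not increase influences, so invariance applies to the $h_j''$.

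Suppose the lists are disjoint, and put $J_j=\bigcup_{l\ne j}I(h_l)$. By the Efron–Stein inequality, averaging $h_j'$ or $h_j''$ over $J_j$ changes it by at most $\sqrt{\ell\tau'/(\gamma\tau)}$ in $L^2$. After this averaging, the coordinates of $I(h_j)$ occur only in the $j$th factor, so the two products have the same expectation. Passing from the $h_j'$ to the $h_j''$ thus costs at most $2\ell\sqrt{\ell\tau'/(\gamma\tau)}$. Choose $\tau'$ to make this at most $\varepsilon'/3$, and set $K=1/(\gamma\tau')$.

Finally, write $\Gamma_j=(\xi_j,\chi_j)$, where $\xi_j$ corresponds to the functions of the positions. In the symbol chain, the symbols before time $j$ are independent of those from time $j$ onward, given the position at time $j$. The same covariance identities hold for the Gaussians. Hence $(\Gamma_l)_{l<j}$ and $(\Gamma_l)_{l\ge j}$ are independent given $\xi_j$.

It follows that $(\xi_j)$ is the Gaussian chain above. Given this chain, the $\chi_j$ are independent, and the law of $\chi_j$ depends only on $(\xi_j,\xi_{j+1})$. By stationarity, we may define $h^*(\xi_0,\xi_1)=\mathbb E\big([h''(\Gamma_0)]\mid\xi_0,\xi_1\big)$. ∎

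We prove the theorem with errors $O(\varepsilon)$, for $\varepsilon<1/2$.

*Parameters.* Take $q\ge\varepsilon^{-2}$. Take $\delta\le\varepsilon^2/q$ so small that Theorem 4 holds with error $\varepsilon/q$.

Let $\ell_t$ be the length of phase $t$ when stopping by rank is ignored, and let $\ell=\sum_t\ell_t$. The $\ell_t$ are independent and geometric with mean $1/\delta$. Put $\ell^*=\lceil q/(\delta\varepsilon)\rceil$. Let $\mathcal W$ be the event that $\ell\le\ell^*$ and the first $\ell^*$ ranks are at most $N$. Choose $N\ge1/\delta$ so large that $\mathbb P(\mathcal W)\ge1-2\varepsilon$.

Apply Lemma 2 with $\varepsilon'=\varepsilon\delta/q$. Choose $\eta$ so that $2N\eta\le\varepsilon$ and $N^2(NqK)^2\eta\le\varepsilon$.

*Fixing the trajectory in the game.* Sample a stationary sequence $v_1,\dots,v_N$ of left vertices joined by double steps. Let $\Pi_r$ transport labels from $v_1$ to $v_r$. Independently, sample the ranks $r_j$, the phases $t_j$ and the symbols $Z_j$. Until it stops, the sequence
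$$\big(v_{r_j},\,r_j,\,t_j,\,Z_j\circ\Pi_{r_j}^{-1}\big)$$
has the law of the chain in Section 4.2.

*Claim 1.* Fix a labeling that satisfies a fraction $1-\eta$ of the edges. Let $f(v,r,t,z)=1$ exactly when the coordinate of $z$ indexed by the label of $v$ equals $\star$. Its cost is $(q/\delta)\mu(\star)=1$.

Except with probability $2N\eta$, all edges of the trajectory are satisfied, and then $f$ reads the same coordinate of every $Z_j$. That coordinate is reset before time $\ell$ with probability at most $q\delta$.

The number $V$ of its flags equal to $1$ before time $\ell$ has mean $q$ and variance at most $2q$. Its initial position is uniform. With resets suppressed, it therefore shows $\star$ with probability $\mathbb E\min(V,q)/q\ge1-\sqrt{2/q}$. Since $\mathbb P(\mathcal W)\ge1-2\varepsilon$, we obtain $\mathrm{val}(f)\ge1-O(\varepsilon)$.

*Claim 2.* Fix $f$. Let $\mathcal L(v)$ be the union of the lists of the functions $f(v,r,t,\cdot)$. It has at most $NqK$ elements.

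Fix $r<r'$, and let $\rho$ be the probability that the trajectory transports an element of $\mathcal L(v_r)$ into $\mathcal L(v_{r'})$. Label each left vertex by a random element of its list. To label a right vertex, walk from it along $2(r'-r)-1$ random edges, pick a random element of the final list, and transport it back. Use arbitrary labels when a list is empty.

This labeling satisfies an expected fraction at least $\rho/(NqK)^2$ of the edges, so $\rho\le(NqK)^2\eta$. Consequently, except with probability $\varepsilon$, the sets $\Pi_r^{-1}\mathcal L(v_r)$ are pairwise disjoint.

For any trajectory, define
$$f_{r,t}(z)=f(v_r,r,t,z\circ\Pi_r^{-1}),\qquad b=\frac1{\delta N}\sum_{r,t}\mathbb Ef_{r,t}(Z_0).$$
The average of $b$ over trajectories is $\mathrm{cost}(f)$.

Now fix a trajectory with disjoint lists, and define strategies $F_t(r,\cdot,\cdot)=f_{r,t}^*$. Lemma 2 with $\ell=1$ gives $b':=\sum_t\bar F_t/\delta\le b+\varepsilon$. On $\mathcal W$ the visited ranks are distinct, so Lemma 2 applies to the visited functions. The conditional probability of escaping $f$ is thus within $O(\varepsilon)$ of the probability $U$ that the chain $Y$ has no hit when $F_t$ is used during phase $t$.

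Let $w_t$ be the block length that Theorem 4 gives for $F_t$. Condition on the phase lengths. Cut phase $t$ into blocks of length $w_t$, leaving fewer than $w_t$ steps over. The leftover steps contain a hit with probability at most $\sum_tw_t\bar F_t\le\sqrt\delta\,b'$.

Given $Y$ at all block endpoints, the blocks are independent. Let $\Phi^{(i)}$ be their conditional hit probabilities. Since $0\le e^{-u}-(1-u)\le u^2$ on $[0,1]$,
$$\prod_i\big(1-\Phi^{(i)}\big)\ge\exp\Big(-\sum_i\Phi^{(i)}\Big)-\sum_i\big(\Phi^{(i)}\big)^2.$$
Now average over the chain and the phase lengths. We have $\mathbb E\sum_i\Phi^{(i)}\le b'$, and Theorem 4 gives $\mathbb E\sum_i(\Phi^{(i)})^2\le(\varepsilon/q)(b'+q)$. By Jensen's inequality,
$$U\ge e^{-b'}-\frac\varepsilon q(b'+q)-\sqrt\delta\,b'\ge e^{-b}-O(\varepsilon)(1+b).$$
Average over trajectories, losing at most $\varepsilon$ on the exceptional ones. A second use of Jensen's inequality proves the claim. ∎

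### Proof of Lemma 1

The characteristic function of $\Delta$ is $\varphi(\theta)=1-\sqrt{1-e^{i\theta}}$. For $|\theta|\le\pi$, the square root has modulus comparable to $\sqrt{|\theta|}$ and argument in $[-\pi/4,\pi/4]$. Hence
$$|1-\varphi(\theta)|\le\sqrt{|\theta|},\qquad|\varphi(\theta)|\le e^{-c\sqrt{|\theta|}}.\tag{1}$$
For $\theta$ bounded away from zero, the second bound uses that $\Delta$ takes both values $1$ and $2$ with positive probability.

The eigenvalue of $P$ at $\psi$ is $\Lambda=\varphi(\theta)\lambda_1\cdots\lambda_m$, where the $\lambda_i$ are eigenvalues of $A$. Thus $|1-\Lambda|\le3\omega_\psi$ and $|\Lambda|\le e^{-c\omega_\psi}$. The number $u=1-\beta\Lambda$ satisfies
$$|u|\le\min(2,\,1/H+3\omega_\psi),\qquad\mathrm{Re}\,u\ge1/H+\beta(1-e^{-c\omega_\psi})\ge c|u|.$$
It follows that
$$\frac1{1/H+\omega_\psi}\le\frac3{\mathrm{Re}\,u}\le C\,\mathrm{Re}\frac1u .$$
Multiply by $|\hat g_\psi|^2$ and sum over $\psi$. ∎

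### Proof of Theorem 4

We use two standard facts about Gaussian space (Janson 1997, Chapters 4 and 5). Let $U$ be a standard Gaussian vector, and let $h=\sum_mh_m$ be a chaos expansion. If $(U,V)$ is jointly Gaussian and $\mathrm{Cov}(\mathbb E[U\mid V])\preceq\rho^2I$, then
$$\big\|\mathbb E[h(U)\mid V]\big\|_2^2\le\sum_m\rho^{2m}\|h_m\|_2^2.\tag{2}$$
For $0<a\le1$, hypercontractivity states that
$$\sum_ma^m\|h_m\|_2^2\le\|h\|_{1+a}^2.\tag{3}$$

Put $\Sigma_l=I-(AA^T)^l$. Since $A$ is normal, this is the covariance of $\xi_l$ given $\xi_0$. For $l\le1/\delta$, Assumption 1 gives
$$cl\delta\,I\preceq\Sigma_l\preceq6l\delta\,I.\tag{4}$$

We choose a small $\alpha>0$, then a large integer $M$, and finally a small $\delta$. Let $D=\lfloor\delta^{-1/(4M)}\rfloor$.

**Step 1. A weight with bounded centrality.** Let $g_l(y)$ be the probability, given $Y_0=y$, that time $0$ is a hit and times $1,\dots,l$ are not. These functions decrease in $l$ and have mean at most $\bar F$. Hence there is an $i\in\{0,\dots,M-1\}$ such that $s=D^{2i}$ and $H=D^{2i+2}$ satisfy
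$$\mathbb E|g_s-g_H|\le\bar F/M.\tag{5}$$

Write $g=g_H$ and $\beta=1-1/H$. The hits counted by $g$ are more than $H$ steps apart, so $(I-\beta P)^{-1}g\le\sum_{l\ge0}\beta^{lH}\le2$. Lemma 1 yields
$$\sum_\psi\frac{|\hat g_\psi|^2}{1/H+\omega_\psi}\le C\bar F.\tag{6}$$

From now on $w$ is a power of two in $[sD,H]$, so $w\le\delta^{-1/2}$. Let $J$ be the set of integers in $[\alpha w,(1-\alpha)w]$. For small $\delta$ we have $s+1\le\alpha w/2$. Let $\mathcal G$ be the $\sigma$-algebra generated by $r_0,\xi_0$ and $\xi_w$.

**Step 2. Choice of the block length.** For $j\in J$, the inverse covariance of $\xi_j$ given $(\xi_0,\xi_w)$ is at most $\Sigma_j^{-1}+\Sigma_{w-j}^{-1}$. By (4), inequality (2) applies with $\rho^2=1-c\alpha w\delta$.

Conditioning on $r_0$ sends $e^{i\theta r_j}$ to $\varphi(\theta)^je^{i\theta r_0}$, and distinct characters remain orthogonal. Together with (1), this gives
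$$\big\|\mathbb E[g(Y_j)\mid\mathcal G]\big\|_2^2\le\mathcal E(w):=\sum_\psi|\hat g_\psi|^2e^{-c\alpha w\omega_\psi}.$$

The sum of $we^{-c\alpha w\omega}$ over powers of two $w\le H$ is at most $C/(\alpha(1/H+\omega))$. By (6), $\sum_ww\mathcal E(w)\le C\bar F/\alpha$. There are at least $\lfloor\log_2D\rfloor$ admissible values of $w$. We can therefore fix one for which $W=\sum_{j\in J}\mathbb E[g(Y_j)\mid\mathcal G]$ satisfies
$$\mathbb EW^2\le w^2\mathcal E(w)\le\frac{Cw\bar F}{\alpha\log D}.\tag{7}$$

**Step 3. A hit has little effect on $\xi_w$.** For $j\in J$, let $I_j$ indicate that $j$ is a hit and $j+1,\dots,j+s$ are not.

Condition on $Y_0$ and $Y_j$. Let $U=(\zeta_j,\dots,\zeta_{j+s})$, and let $h(U)$ be the conditional expectation of $I_j$ given $U$. Then $0\le h\le1$, and $h$ has mean $\bar h=g_s(Y_j)$.

The vector $V=\xi_w-A^{w-j}\xi_j$ is a linear image of $U$ plus independent Gaussian noise. By (4), the first summand has covariance at most $6(s+1)\delta I$, while $V$ has covariance at least $c\alpha w\delta I$. Thus (2) applies with $\rho^2=C/(\alpha D)$.

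Put $a=1/\ln(1/\delta)$. For small $\delta$ we have $\rho^2\le a\le1$. By (2) and (3),
$$\big\|\mathbb E[h\mid V]-\bar h\big\|_2\le\frac\rho{\sqrt a}\,\|h\|_{1+a}\le\frac\rho{\sqrt a}\,\bar h^{1/(1+a)}\le\frac{e\rho}{\sqrt a}(\bar h+\delta).$$
The last inequality follows by treating $\bar h\ge\delta$ and $\bar h<\delta$ separately.

The variables $I_j$ and $V$ are independent given $Y_0,Y_j$ and $U$. Hence $\mathbb E[h\mid V]=\mathbb E[I_j\mid Y_0,Y_j,\xi_w]$. Averaging, projecting onto $\mathcal G$ and using (5), we obtain
$$\mathbb E\big|\mathbb E[I_j-g(Y_j)\mid\mathcal G]\big|\le\vartheta(\bar F+\delta),\qquad\vartheta=\frac1M+C\sqrt{\frac{\ln(1/\delta)}{\alpha D}}.\tag{8}$$

**Step 4. The final rank carries little information.** Let $\nu_l$ be the law of $\Delta_0+\dots+\Delta_{l-1}$ modulo $N$. Fourier inversion and (1) give $\max\nu_l\le1/N+C/l^2$.

Evaluating the generating function at $1-1/x$ shows that $\mathbb P(\Delta_0+\dots+\Delta_{w-1}>x)\le2w/\sqrt x$. Take $x=w^2/\alpha^2$. The sum has at most $x$ possible values not exceeding $x$, so the event
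$$\mathcal B=\{\nu_w(r_w-r_0)<\alpha^3/w^2\}$$
has probability at most $3\alpha$. Each $r_j$ is uniform and independent of the increments. Hence $\mathcal B$ is independent of a hit at any fixed time, and $\mathbb E[\Phi_w\mathbf 1_{\mathcal B}]\le3\alpha w\bar F$.

The indicator $I_j$ involves the ranks only up to time $j+s$. Conditioning on $r_w$, in addition to $\mathcal G$, multiplies the law of these ranks by
$$\frac{\nu_{w-j-s}(r_w-r_{j+s})}{\nu_w(r_w-r_0)}.$$
Since $w-j-s\ge\alpha w/2$ and $N\ge w^2$, this factor is at most $L=C\alpha^{-5}$ outside $\mathcal B$. Therefore
$$\mathbb E[I_j\mid Y_0,Y_w]\le L\,\mathbb E[I_j\mid\mathcal G]\quad\text{outside }\mathcal B.\tag{9}$$

**Step 5. Conclusion.** The block has a hit at a time outside $J$ with probability at most $3\alpha w\bar F$. If it has hits and all of them lie in $J$, then the last one satisfies $I_j=1$. By (8), (9) and the bound on $\mathbb E[\Phi_w\mathbf 1_{\mathcal B}]$,
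$$\Phi_w\le\Xi+LW,\qquad\text{where }\ \Xi\ge0\ \text{ and }\ \mathbb E\,\Xi\le(6\alpha+L\vartheta)\,w(\bar F+\delta).$$
Because $0\le\Phi_w\le1$, this implies $\Phi_w^2\le2\Xi+L^2W^2$. Using (7),
$$\mathbb E\,\Phi_w^2\le\Big(12\alpha+2L\vartheta+\frac{CL^2}{\alpha\log D}\Big)w(\bar F+\delta).$$

Choose $\alpha$ with $12\alpha\le\varepsilon/3$, and then $M$ with $2L/M\le\varepsilon/3$. As $\delta\to0$, the number $D$ grows like a fixed power of $1/\delta$. The remaining terms therefore tend to zero, uniformly in $N,d,A$ and $F$. ∎
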